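# Intersection homotopy, Whitehead theorems and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection homotopy groups of a pseudomanifold $X$ are the homotopy groups of Gajer's simplicial sets $\mathscr G_{\overline p}X$. They are known to be invariant under suitable coarsenings. We study what they determine, for compact PL pseudomanifolds whose links have a simply connected regular part.

We first prove a Whitehead theorem in any depth: under connectivity and minimality conditions on the strata, the groups attached to the Goresky–MacPherson perversities detect stratified homotopy equivalences. Using the Sullivan conjecture, we then show that a global isomorphism for a single perversity forces local isomorphisms at all points, if the strata are visible to that perversity. Finally, we recover singularities from the bare homotopy type of $\mathscr G_{\overline 0}X$. It decides whether an oriented $X$ is a topological manifold. If $X$ is simply connected with isolated singularities, it determines all the intersection homology groups and, prime by prime, the links and their inclusion in the exterior.

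---

To a filtered space $X$ and a perversity $\overline p$, Gajer ([Ga]) associates a Kan simplicial set $\mathscr G_{\overline p}X$. Its homotopy groups, $\pi^{\overline p}_\star(X)$, are the intersection homotopy groups of $X$.

Chataur, Saralegi-Aranguren and Tanré proved Van Kampen, Hurewicz and topological invariance theorems for these groups ([CST1]), and described $\mathscr G_{\overline p}X$ by Postnikov truncations of links ([CST2]). Saralegi-Aranguren and Tanré extended the invariance to general perversities and to some coarsenings which enlarge the regular part ([ST]). The invariance theorems pass from local to global, and they say what the groups forget. Here we go in the other direction and ask what they remember.

Ordinary homotopy groups owe much of their role to Whitehead's theorem. Its stratified versions, due to D. Miller ([Mi1]) and Douteau ([Do]), require a weak equivalence on each stratum and each homotopy link. Intersection homotopy groups look much coarser than these data, and we know of no earlier theorem which recovers strata and links from them.

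All our pseudomanifolds are compact, connected and PL. We call $X$ *strongly normal* if the regular part of each link is simply connected. For two strata $S\prec T$, let $L_T$ be the part of the link $L$ of $S$ which lies in $T$. A strongly normal pseudomanifold is *admissible* if its singular strata are simply connected and each $L_T$ is connected, nilpotent and of positive dimension. Nothing is required of $\pi_1(X)$.

Because of topological invariance, a Whitehead theorem must exclude superfluous strata. Let $D\overline q$ denote the dual of a perversity $\overline q$. A singular stratum of codimension $c$ and link $L$ is *essential* if $\pi^{\overline q}_{D\overline q(c-1)+1}(L)$ is infinite for some GM-perversity $\overline q$. When $L$ has no singular stratum, this says that $L$ is not a rational homology sphere. A stratified map is *stratum-preserving* if it induces a dimension-preserving isomorphism between the posets of strata.

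**Theorem A.** *Let $f\colon X\to Y$ be a stratum-preserving map between admissible pseudomanifolds, the singular strata of $Y$ being essential. Then $f$ is a stratified homotopy equivalence if, and only if, it induces isomorphisms $\pi^{\overline q}_\star(X)\cong\pi^{\overline q}_\star(Y)$ for all GM-perversities $\overline q$.*

In the second result only one perversity is used, and $f$ need not be stratum-preserving. The *local type* $F_S$ of a stratum $S$ is the Gajer space of a conical chart. A singular stratum $S$ is *$\overline p$-visible* if none of the specialization maps $F_T\to F_S$, with $S\prec T$, is onto on rational homotopy groups.

**Theorem B.** *Let $X$ and $Y$ be strongly normal pseudomanifolds with orientable strata, endowed with perversities $\overline p\le\overline t$ and $\overline q\le \overline t$ for which all singular strata are visible. Let $f\colon X\to Y$ be a stratified map with $f^\star D\overline q\le D\overline p$, inducing an isomorphism $\pi^{\overline p}_\star(X)\cong\pi^{\overline q}_\star(Y)$. Then $f$ is stratum-preserving, it induces an integral homology isomorphism on each stratum, and it induces a homotopy equivalence on each local type.*

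For instance, the products of nodal threefolds satisfy the hypotheses of Theorem A, and those of Theorem B for the zero and middle perversities (Example 7.1). In depth one, Theorem B gives a Whitehead theorem for the perversity $\overline 0$ alone (Corollary 5.2).

In the last two results, no map between the pseudomanifolds is given. Let $\ell$ be a prime. If $X$ has isolated singularities, its *$\ell$-exterior* $E_X$ is obtained by removing the open cones on those links which are not $\mathbb F_\ell$-homology spheres. The union of these links is denoted by $\partial E_X$.

**Theorem C.** *Let $X$ and $Y$ be strongly normal pseudomanifolds such that $\mathscr G_{\overline p}X\simeq\mathscr G_{\overline p}Y$ for one GM-perversity $\overline p$, and let $\ell$ be any prime.*

(a) *$X$ and $Y$ have equivalent $\ell$-profinite completions.*

(b) *For each $\ell$-complete homotopy type $A$, the loci of $X$ and of $Y$ where the completed local type is $A$ have the same Euler characteristic with compact supports.*

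*Suppose moreover that $X$ and $Y$ are simply connected, with isolated singularities.*

(c) *We have $H^{\overline q}_\star(X;\mathbb Z)\cong H^{\overline q}_\star(Y;\mathbb Z)$ and $\pi^{\overline q}_\star(X)\cong\pi^{\overline q}_\star(Y)$ for every GM-perversity $\overline q\ge\overline p$.*

(d) *If $\overline p=\overline 0$, the inclusions $\partial E_X\to E_X$ and $\partial E_Y\to E_Y$ become equivalent after $\ell$-completion.*

When no link is a rational homology sphere, the pair $(E_X,\partial E_X)$ encodes the stratified homotopy type of $X$. A single unstratified homotopy type then determines it at every prime. We do not claim that these equivalences come from an integral one.

**Theorem D.** *An oriented, strongly normal pseudomanifold $X$ is a topological manifold if, and only if, $\mathscr G_{\overline 0}X$ has the homotopy type of a finite complex. In this case, $\mathscr G_{\overline 0}X\simeq X$.*

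With the Poincaré conjecture, such an $X$ is therefore homeomorphic to a sphere as soon as $\mathscr G_{\overline 0}X$ is a homotopy sphere. Section 7 shows that the main hypotheses of these theorems cannot be dropped.

Two methods are used. For Theorem A, we compare perversities which differ in one codimension. This isolates one homotopy group of each link, and Verdier duality supplies the degrees lost in the truncations. For the other theorems, we treat $\mathscr G_{\overline p}X$ as a Borel construction, with the local types in place of the classifying spaces of the isotropy groups. The guiding idea is the recovery of fixed sets from equivariant cohomology, as in Dwyer–Wilkerson ([DW]) and Lannes ([La]). The main input is Lurie's form ([Lu1]) of the Sullivan conjecture, proved by H. Miller ([Mi2]). We deduce that cohomology with coefficients in any continuous functor of the local type is a homotopy invariant of the Gajer space (Theorem 4.4).

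We end with some conventions. Simply connected spaces are connected, and finite type refers to integral homology. The open cone on $L$ is $\mathring{\mathtt c}L$, and $P_r$ is the $r$th Postnikov truncation. The letter $\Bbbk$ denotes a field, and $\omega_Z$ is the dualizing complex of $Z$ over $\Bbbk$. Limits and colimits of spaces are homotopy limits and colimits.

## 1. Pseudomanifolds and Gajer spaces

> We recall the properties of Gajer spaces used below, introduce the local types, and express the cohomology of a Gajer space with sheaves.

A *pseudomanifold* is a compact, connected PL stratified pseudomanifold without boundary ([GM], [Fr]). Its singular set is $\Sigma$. Strata are connected, and $S\prec T$ means $S\subset\overline T\setminus T$. A point of a singular stratum $S$ has *conical charts* $U\cong\mathbb R^{\dim S}\times\mathring{\mathtt c}L$. The charts of regular points are open balls. The open stars of the vertices of a triangulation form a finite cover whose non-empty intersections are conical charts. We call it a *star cover*.

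If $X$ is strongly normal, its singular strata have codimension at least $3$, and $X\setminus\Sigma$ is connected, with the same fundamental group as $X$. The links are then simply connected, orientable, strongly normal pseudomanifolds.

A *perversity* $\overline p$ is an integer-valued function on the singular strata, and $D\overline p(S)=\operatorname{codim}S-2-\overline p(S)$. Both are extended by $0$ to the regular stratum. We always assume $D\overline p\ge0$. For a *GM-perversity*, $D\overline p$ depends only on the codimension, $D\overline p(2)=0$ and $D\overline p(c+1)-D\overline p(c)\in\{0,1\}$. The extreme cases are $D\overline t=0$ and $D\overline 0(c)=c-2$.

The *Gajer space* $\mathscr G_{\overline p}X\subset\operatorname{Sing}X$ consists of the simplices all of whose faces $\sigma\colon\Delta\to X$ satisfy
$$\dim\sigma^{-1}(S)\le\dim\Delta-D\overline p(S)-2$$
for each singular stratum $S$, with the polyhedral dimension. The first three properties below are in [CST1] and are recalled in [ST]. The fourth is immediate.

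- **(G1)** A stratified map with $f^\star D\overline q\le D\overline p$ induces a map of Gajer spaces. For an unfiltered space $B$, we have $\mathscr G_{\overline p}(B\times X)=\operatorname{Sing}B\times\mathscr G_{\overline p}X$. Thus stratified homotopy equivalences induce homotopy equivalences.
- **(G2)** If $U$ is a conical chart of $S$ with link $L$, the map $\mathscr G_{\overline p}L\simeq\mathscr G_{\overline p}(U\setminus S)\to\mathscr G_{\overline p}U$ is the Postnikov truncation $P_{D\overline p(S)}$.
- **(G3)** The chains of $\mathscr G_{\overline p}(-)$, with any local coefficients, satisfy excision and Mayer–Vietoris for open subsets.
- **(G4)** The simplices of $\mathscr G_{\overline p}X$ of dimension $\le D\overline p(S)+1$ do not meet $S$.

**Definition 1.1.** The *local type* of a point $x\in S$ is $F_x=\mathscr G_{\overline p}U$, where $U$ is a conical chart of $x$.

Each chart contains a neighborhood basis of smaller charts whose inclusions are stratified homotopy equivalences. By interleaving two such bases, we see that any inclusion between charts of $S$ induces equivalences on $\mathscr G_{\overline p}U$ and on $\mathscr G_{\overline p}(U\setminus S)$. So $F_x$ is well defined and locally constant along $S$, and we also write $F_S$. For $S\prec T$, inclusions of charts induce the *specialization maps* $F_T\to F_S$.

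By a *Postnikov piece*, we mean a simply connected space with finitely many non-zero homotopy groups, all finitely generated.

**Lemma 1.2.** *If $X$ is strongly normal, the Gajer spaces of its links are simply connected, its local types are Postnikov pieces, and $\mathscr G_{\overline p}X$ is of finite type.*

*Proof.* By (G4), the simplicial set $\mathscr G_{\overline p}L$ has the same $1$-skeleton as its subset $\operatorname{Sing}(L\setminus\Sigma)$, so it is simply connected. It is of finite type by induction on the dimension, and (G2) gives the second assertion. The third follows from (G3) and a star cover. ∎

The next lemma is a standard descent argument. We will need it for a presheaf which is only known to behave well on finite covers.

**Lemma 1.3.** *Let $Z$ be an open subset of a compact polyhedron. Let $\mathcal F$ be a presheaf of cochain complexes on $Z$ with cohomology in non-negative degrees, acyclic on $\emptyset$ and satisfying Mayer–Vietoris. Denote by $\mathcal F^+$ its sheafification. If $Z$ is compact, or if $\mathcal F$ sends increasing unions to homotopy limits, then $\mathcal F(Z)\to R\Gamma(Z;\mathcal F^+)$ is a quasi-isomorphism.*

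*Proof.* The cone $\mathcal C$ of $\mathcal F\to R\Gamma(-;\mathcal F^+)$ is uniformly bounded below, satisfies Mayer–Vietoris and has acyclic stalks. For a compact subset $C$, set $\mathcal C(C)=\varinjlim_{U\supset C}\mathcal C(U)$. These complexes satisfy Mayer–Vietoris for compact subsets.

Suppose that $i$ is the least degree in which one of them has cohomology. Then $H^i\mathcal C(C_1\cup C_2)$ injects into $H^i\mathcal C(C_1)\oplus H^i\mathcal C(C_2)$. Every class vanishes near each point, hence vanishes by compactness, a contradiction. So all the $\mathcal C(C)$ are acyclic.

In the non-compact case, exhaust $Z$ by open sets $U_r$ with compact closures $\overline U_r\subset U_{r+1}$. The maps $\mathcal C(U_{r+1})\to\mathcal C(U_r)$ factor through acyclic complexes, so the homotopy limit is acyclic. ∎

Let $\mathcal A_{\overline p}$ be the sheafification of $U\mapsto C^\star(\mathscr G_{\overline p}U;\Bbbk)$. We get
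$$H^\star(\mathscr G_{\overline p}X;\Bbbk)=H^\star(X;\mathcal A_{\overline p}),\qquad \mathcal H^i(\mathcal A_{\overline p})_x=H^i(F_x;\Bbbk).\tag{1}$$
If all local types are contractible, as happens for $\overline p=\overline t$, we get in the same way
$$H^\star(\mathscr G_{\overline p}X;\mathcal L)=H^\star(X;\mathcal L)\quad\text{for every local system $\mathcal L$ on $X$.}\tag{2}$$

Let $f\colon X\to Y$ be stratum-preserving, and write $S'$ for the stratum containing $f(S)$. A small chart $U$ of $x\in S$ is sent into a chart $U'$ of $f(x)$. The composite
$$g\colon L\hookrightarrow U\setminus S\longrightarrow U'\setminus S'\longrightarrow L'$$
is a *link map* of $f$. It satisfies $g^{-1}(L'_{T'})=L_T$.

**Theorem 1.4** ([Mi1, Theorem 6.3], [Do]). *A stratum-preserving map between pseudomanifolds is a stratified homotopy equivalence if it induces weak equivalences on the strata and on the homotopy links of pairs of strata.*

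The homotopy link of $S\prec T$ fibres over $S$ with fibre of the homotopy type of $L_T$ ([Qu]). It is therefore enough that the maps $S\to S'$ and $L_T\to L'_{T'}$ be weak equivalences.

## 2. Critical groups

> Changing a GM-perversity in one codimension modifies the Gajer space by a sum of local terms. We compute the first of them.

Let $\overline q$ be a GM-perversity, let $c\ge3$, and set $j=D\overline q(c-1)+1$.

**Definition 2.1.** The *critical group* of a stratum $T$ of codimension $c$ and link $M$ is $\Gamma^{\overline q}(T)=\pi_j^{\overline q}(M)$. These groups form a local system on $T$.

Thus $T$ is essential when one of its critical groups is infinite. To $(\overline q,c)$ we associate two GM-perversities $\overline q'$ and $\overline q''$. They coincide with $\overline q$ in codimension $<c$, and
$$D\overline q'(c)=j-1,\qquad D\overline q''(c)=j,\qquad D\overline q'(c+i)=D\overline q''(c+i)=j+i-1\quad(i\ge1).\tag{3}$$

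**Proposition 2.2.** *Let $Z$ be a strongly normal pseudomanifold in which $S\prec T$ implies $\dim T-\dim S\ge2$. Then $H_i(\mathscr G_{\overline q'}Z,\mathscr G_{\overline q''}Z)=0$ for $i\le j$, and*
$$H_{j+1}(\mathscr G_{\overline q'}Z,\mathscr G_{\overline q''}Z)\cong\bigoplus_{\operatorname{codim}T=c}H_0(T;\Gamma^{\overline q}(T)),$$
*naturally for stratum-preserving maps.*

*Proof.* Let $V$ be the union of the strata of codimension $\le c+1$. By hypothesis, the union $C$ of the strata of codimension $c$ is closed in $V$. By (G4) and (3), the inclusion $\mathscr G_{\overline q'}V\subset\mathscr G_{\overline q'}Z$ is an equality on $(j+2)$-skeleta. Likewise, $\mathscr G_{\overline q'}(V\setminus C)\subset\mathscr G_{\overline q''}Z$ is an equality on $(j+1)$-skeleta. In degrees $\le j+1$, we may thus replace our pair by $(\mathscr G_{\overline q'}V,\mathscr G_{\overline q'}(V\setminus C))$.

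Apply Lemma 1.3 on $V$ to the presheaf
$$U\mapsto C^\star(\mathscr G_{\overline q'}U,\mathscr G_{\overline q'}(U\setminus C);\mathbb Q/\mathbb Z).$$
It vanishes away from $C$. On a chart of $T\subset C$, the pair is $(P_{j-1}\mathscr G_{\overline q}M,\mathscr G_{\overline q}M)$, by (G2). This pair is $j$-connected, and its homology in degree $j+1$ is $\Gamma^{\overline q}(T)$, by the Hurewicz theorem.

The global cohomology therefore vanishes in degrees $\le j$, and in degree $j+1$ it is $\prod_TH^0(T;\operatorname{Hom}(\Gamma^{\overline q}(T),\mathbb Q/\mathbb Z))$. This is the Pontryagin dual of the statement. The isomorphism is induced by the inclusions of charts, so it is natural. ∎

## 3. Proof of Theorem A

> We recover in turn the critical groups, the local types, the strata of the links and the strata of $X$.

The "only if" part is (G1). Throughout this section, $f$ is as in Theorem A and induces equivalences $\mathscr G_{\overline q}X\simeq\mathscr G_{\overline q}Y$ for all GM-perversities. We denote by $g\colon L\to L'$ a link map at a point of a singular stratum $S$ of codimension $e$. By admissibility, the strata of $L$ are the $L_T$, the map $g$ is stratum-preserving, and Proposition 2.2 applies to $X$, $Y$, $L$ and $L'$.

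**Lemma 3.1.** *For every GM-perversity $\overline q$, the map $g$ induces an isomorphism on $\pi^{\overline q}_j$ for $j\le D\overline q(e-1)+1$. In particular, $f$ induces equivalences on all local types.*

*Proof.* The singular strata being simply connected, Proposition 2.2 shows that $f$ induces isomorphisms on all critical groups.

Let $1\le j\le D\overline q(e-1)+1$. Let $c$ be the least integer $<e$ with $D\overline q(c)=j$, and set $c=e$ if there is none. We argue by decreasing induction on $c$, for all pairs $(\overline q,j)$ together. If $c=e$, then $\pi_j^{\overline q}(L)$ is a critical group of $S$ and we are done.

Suppose $c<e$, and form $\overline q'$ and $\overline q''$ as in (3). By (G4), we have $\pi_j^{\overline q}(L)=\pi_j^{\overline q''}(L)$. The induction hypothesis applies to $(\overline q',j)$, whose associated integer is $c+1$. If $L$ has no stratum of codimension $c$, this concludes.

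Otherwise $c+2\le e$, and the induction hypothesis also applies to $(\overline q',j+1)$, whose integer is $c+2$. Proposition 2.2 and the relative Hurewicz theorem give a natural exact sequence
$$\pi_{j+1}^{\overline q'}(L)\to\bigoplus_{S\prec T,\ \operatorname{codim}T=c}\Gamma^{\overline q}(T)\to\pi_j^{\overline q}(L)\to\pi_j^{\overline q'}(L)\to0.$$
The five lemma completes the induction. The last assertion follows from (G2), since $D\overline q(e)\le D\overline q(e-1)+1$. ∎

The next lemma is a version for sheaves of the classical injectivity property of maps of degree one.

**Lemma 3.2.** *For any field $\Bbbk$ and any bounded below complex $\mathcal B$ of sheaves of $\Bbbk$-vector spaces on $L'$, the map $H^\star(L';\mathcal B)\to H^\star(L;g^\star\mathcal B)$ is injective.*

*Proof.* We first show that the degree of $g$ is non-zero in $\Bbbk$. Set $n=\dim Y$, and let $\mathfrak o$ be the orientation system of $Y\setminus\Sigma$, extended to $Y$. Choose $y\in S'$ and set $C=f^{-1}(y)\subset S$. The map $H^n_{\{y\}}(Y;\mathfrak o)\to H^n(Y;\mathfrak o)=\Bbbk$ is onto. By (2) for the top perversity, $f^\star$ is injective on $H^n(Y;\mathfrak o)$. Hence
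$$f^\star\colon H^n_{\{y\}}(Y;\mathfrak o)\to H^n_C(X;f^\star\mathfrak o)\tag{4}$$
is non-zero.

Let $\mathcal H^b_S$ be the local cohomology sheaves of $f^\star\mathfrak o$ along $S$. They are local systems with stalk $\widetilde H^{b-1}(L;\Bbbk)$. In the spectral sequence $H^a_C(S;\mathcal H^b_S)\Rightarrow H_C^{a+b}(X;f^\star\mathfrak o)$, we have $a\le n-e$ and $b\le e$. So the target of (4) is naturally $H^{n-e}_C(S;\mathcal H^e_S)$, and similarly for its source. The map $f^\star\mathcal H^e_{S'}\to\mathcal H^e_S$ is therefore non-zero. It is a map between local systems of rank one on a connected space, and on one stalk it is multiplication by $\deg g$. Thus $\deg g\neq0$ in $\Bbbk$.

Set $m=\dim L'$ and $\mathcal W=\omega_{L'}[-m]$. This complex is $\Bbbk$ on the regular part. Since links are connected, its stalks on a stratum of codimension $c$ lie in degrees $\le c-2$. The singular set of $L'$ thus has no cohomology with coefficients in $\mathcal W$ in degrees $\ge m-1$, and the same is true for $L$ and $g^\star\mathcal W$. It follows that $H^m(L';\mathcal W)\to H^m(L;g^\star\mathcal W)$ identifies with $H^m_c(L'\setminus\Sigma;\Bbbk)\to H^m_c(L\setminus\Sigma;\Bbbk)$, which is injective.

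Now let $0\ne u\in H^i(L';\mathcal B)$. By Verdier duality, there is a morphism $\theta\colon\mathcal B\to\mathcal W[m-i]$ with $\theta(u)\ne0$. Then $g^\star\theta(u)\ne0$, so $g^\star u\ne0$. ∎

Let $h\colon Z\to Z'$ be either $f$ or a link map. For a bounded below complex of sheaves $\mathcal B$ on $Z'$, set
$$\kappa(\mathcal B)=\operatorname{Cone}\big(R\Gamma(Z';\mathcal B)\to R\Gamma(Z;h^\star\mathcal B)\big).$$
This functor is exact and lowers the connectivity bound of a complex by at most one. For a stratum $T$ of $Z$, let $\kappa_T$ be its value on the extension by zero of the constant sheaf on $T'$. This is the cone of $R\Gamma_c(T';\Bbbk)\to R\Gamma_c(T;\Bbbk)$. By Lemma 3.1 and (G1), we have $h^\star\mathcal A_{\overline q}\cong\mathcal A_{\overline q}$. Hence, by (1),
$$\kappa(\mathcal A_{\overline q})\simeq\operatorname{Cone}\big(C^\star(\mathscr G_{\overline q}Z';\Bbbk)\to C^\star(\mathscr G_{\overline q}Z;\Bbbk)\big).\tag{5}$$

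**Lemma 3.3.** *We have $\kappa_T\simeq0$ for all strata when $h=g$, and for all singular strata when $h=f$.*

*Proof.* We treat the singular strata by decreasing induction on their codimension $c$. By induction, $\kappa$ vanishes on every bounded below complex which is supported in codimension $>c$ and has constant cohomology sheaves on each stratum.

Let $T$ have codimension $c$. Choose $\overline q$ with $\Gamma^{\overline q}(T')$ infinite, and take $j,\overline q',\overline q''$ as in (3). Let $\mathcal E$ be the cone of $\mathcal A_{\overline q'}\to\mathcal A_{\overline q''}$ on $Z'$. It is supported in codimension $\ge c$. Its cohomology sheaves are constant on the strata, because they come from local systems on the simply connected singular strata of $Y$. Thus $\kappa(\mathcal E)$ is the direct sum of the contributions of the strata of codimension $c$.

On $T'$, with link $M$, the stalk of $\mathcal E$ is the cone of $C^\star(P_{j-1}\mathscr G_{\overline q}M)\to C^\star(P_j\mathscr G_{\overline q}M)$. Its lowest cohomology group is $\operatorname{Hom}(\Gamma^{\overline q}(T'),\Bbbk)$, in degree $j$. This group is non-zero since $\Gamma^{\overline q}(T')$ is infinite and finitely generated.

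Suppose $\kappa_T\not\simeq0$, and let $a$ be the lowest degree of its cohomology. Then $H^{a+j}\kappa(\mathcal E)\ne0$, and therefore
$$H^{a+j}\kappa(\mathcal A_{\overline q''})\ne0\quad\text{or}\quad H^{a+j+1}\kappa(\mathcal A_{\overline q'})\ne0.\tag{6}$$
If $h=f$, this contradicts (5).

Suppose $h=g$, and let $d=e-1-c\ge1$ be the dimension of the stratum $T$ of $L$. By Lemma 3.2, the group $H^i\kappa(\mathcal B)$ is the cokernel of $g^\star$ in degree $i$. By (3), the range of Lemma 3.1 for $\overline q'$ and $\overline q''$ is $j+d$. So $\kappa(\mathcal A_{\overline q'})$ and $\kappa(\mathcal A_{\overline q''})$ have no cohomology in degrees $\le j+d$, and (6) forces $a\ge d$.

The manifolds $T$ and $T'$ are connected. They are orientable, since their products with a Euclidean space are open in simply connected manifolds. Hence $H^d_c(T')\to H^d_c(T)$ is an injection between one-dimensional spaces. This gives $H^i\kappa_T=0$ for $i\ge d$, a contradiction.

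Finally, let $T$ be the regular stratum of $L$, of dimension $e-1$. We now have $\kappa_T\simeq\kappa(\mathcal A_{\overline 0})$. By Lemmas 3.1 and 3.2, it has no cohomology in degrees $\le D\overline 0(e-1)+1=e-2$. The top degree is treated as above. ∎

*Proof of Theorem A.* Each of the maps $L_T\to L'_{T'}$ and $S\to S'$, with $S$ singular, is a proper map between connected oriented manifolds of the same dimension. By Lemma 3.3, it is an isomorphism on $H_c^\star(-;\Bbbk)$ for every field. By Poincaré duality, it is a homology isomorphism over every field, hence over $\mathbb Z$. These spaces are nilpotent, so the maps are weak equivalences.

There remains the regular stratum. By (G4), we have $\pi_1(X\setminus\Sigma)=\pi_1^{\overline 0}(X)$, so $f$ is an isomorphism on this group. Let $\mathcal L$ be a local system of $\Bbbk$-vector spaces on $Y\setminus\Sigma$, of any rank. Extend it to $Y$, and let $\iota$ denote the inclusions of the regular parts.

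By (2), we have $\kappa(\mathcal L)\simeq0$. The cone of $\mathcal L\to R\iota_\star\iota^\star\mathcal L$ is supported on $\Sigma$, with constant cohomology sheaves on the strata, so $\kappa$ kills it by Lemma 3.3. Hence $\kappa(R\iota_\star\iota^\star\mathcal L)\simeq0$. The link maps are equivalences on regular parts, so $f^\star R\iota_\star\iota^\star\mathcal L\cong R\iota_\star\iota^\star f^\star\mathcal L$. We obtain
$$H^\star(Y\setminus\Sigma;\mathcal L)\cong H^\star(X\setminus\Sigma;f^\star\mathcal L).$$
Taking for $\mathcal L$ the dual of the group algebra, we get a cohomology isomorphism between the universal covers, over every field. So $X\setminus\Sigma\to Y\setminus\Sigma$ is a weak equivalence, and Theorem 1.4 applies. ∎

## 4. Postnikov pieces and profinite spaces

> The goal is Theorem 4.4. It extracts from the completed Gajer space the cohomology of $X$ with coefficients in any continuous functor of the local type.

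From now on, $\ell$ is a prime and $\Bbbk=\mathbb F_\ell$. A space is *$\ell$-finite* if it has finitely many components and finitely many non-zero homotopy groups, all finite $\ell$-groups. Let $\mathfrak S$ be the $\infty$-category of pro-objects in $\ell$-finite spaces, and let $Z\mapsto\widehat Z$ be the completion functor from spaces to $\mathfrak S$. We use the following facts; see [Mo], [Lu1, Lectures 26–31] and [Lu2].

- **(P1)** Completion preserves colimits and mod $\ell$ cochains. On $\mathfrak S$, the functor $C^\star(-;\Bbbk)$ detects equivalences, sends colimits to limits, and sends finite products to tensor products. Cofiltered limits commute with finite colimits in $\mathfrak S$.
- **(P2)** The set $\pi_0Z=\pi_0\operatorname{Map}(\ast,Z)$ is profinite, and $\pi_0$ preserves colimits as a functor to profinite sets. If $B$ is a simply connected space of finite type, then $\operatorname{Map}(\widehat A,\widehat B)\simeq\operatorname{Map}(A,B_\ell)$. Here $B_\ell$ is the usual $\ell$-completion, with homotopy groups $\pi_\star(B)\otimes\mathbb Z_\ell$.

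For a space $K$ and $Z\in\mathfrak S$, let $Z^K$ be the limit of the constant diagram $Z$ indexed by $K$. By (P1), a mod $\ell$ equivalence in the variable $K$ induces an equivalence. If $K$ is of finite type, then $(-)^K$ is right adjoint to $\widehat K\times-$.

**Theorem 4.1** (Lurie, [Lu1, Lectures 28 and 29]). *If $K$ is a connected $\ell$-finite space, the functor $Z\mapsto Z^K$ preserves finite colimits in $\mathfrak S$.*

For $K=B\mathbb Z/\ell$, this comes from the exactness of Lannes' functor $T$ ([La], [Mo]), and Lurie deduces the general case from that one.

**Proposition 4.2.** *The same conclusion holds if $K$ is a Postnikov piece. In particular, $\widehat P\to\widehat P^K$ is an equivalence for every finite complex $P$.*

*Proof.* By (P1) and Theorem 4.1, it suffices to find a mod $\ell$ equivalence $\varinjlim K_i\to K$, for a sequence of connected $\ell$-finite spaces $K_i$. Using a refined Postnikov tower, we may suppose that $K$ is the fibre of a map $B\to K(\Lambda,m+1)$, where $m\ge2$, the group $\Lambda$ is $\mathbb Z$ or has prime order, and $B_\infty=\varinjlim B_i\to B$ is already constructed. The pullback $K'$ of $K$ to $B_\infty$ maps to $K$ by a mod $\ell$ equivalence. Note that $B_\infty$ is $\mathbb Z[1/\ell]$-acyclic.

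If $\Lambda=\mathbb Z/\ell$, take for $K_i$ the pullback of $K$ to $B_i$. If $\Lambda$ has order prime to $\ell$, then $K'\simeq B_\infty\times K(\Lambda,m)$, and we take $K_i=B_i$.

If $\Lambda=\mathbb Z$, the classifying map on $B_\infty$ is the Bockstein of a map $u\colon B_\infty\to K(\mathbb Z/\ell^\infty,m)$. The fibre of $u$ maps to $K'$ with fibre $K(\mathbb Z[1/\ell],m-1)$, which is $\Bbbk$-acyclic. As the $B_i$ are of finite type, $u$ is the colimit of a sequence of maps $B_i\to K(\mathbb Z/\ell^{r_i},m)$. Their fibres are the required $K_i$.

The last assertion holds because a finite complex is built from a point by finite colimits. ∎

Let $\mathcal K$ be the homotopy category of the completions of Postnikov pieces. For $A=\widehat K$, we write $Z^A=Z^K$. The sets $[A,B]=\pi_0(B^A)$ are profinite, and composition is continuous.

The groups $H^i(A;\Bbbk)$ are finite, so an endomorphism of $A$ with a one-sided inverse is invertible. The relation "$A$ is a retract of $B$" is thus a partial order on isomorphism classes. Since $A$ has finitely many homotopy groups, invertibility can be tested on finitely many groups $H^i(A;\Bbbk)$. Hence $\operatorname{Aut}(A)$ is open and closed in $[A,A]$.

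**Definition 4.3.** A contravariant functor $N$ from $\mathcal K$ to $\Bbbk$-vector spaces is *continuous* if, for all $A,B\in\mathcal K$ and $u\in N(B)$, the function $\varphi\mapsto\varphi^\star u$ is locally constant on $[A,B]$.

The functors $H^i(-;\Bbbk)$ are examples. Given a strongly normal $X$ with a perversity $\overline p$, let $\mathcal N_X$ be the sheaf associated to the presheaf $U\mapsto N(\widehat{\mathscr G_{\overline p}U})$, defined on conical charts. It is locally constant on the strata, with stalks $N(\widehat F_x)$.

**Theorem 4.4.** *Let $N$ be a continuous functor, and consider a finite family of strongly normal pseudomanifolds with perversities. There is a contravariant functor $\Phi_N$ from $\mathfrak S$ to the derived $\infty$-category of $\Bbbk$, sending finite colimits to limits, such that $\Phi_N(\ast)=N(\ast)$ and*
$$H^\star\Phi_N(\widehat{\mathscr G_{\overline p}X})\cong H^\star(X;\mathcal N_X)$$
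*for each $(X,\overline p)$ in the family. This isomorphism is natural for the maps of* (G1).

*Proof.* Let $K$ be the product of all the local types of the family. It is a Postnikov piece, and each local type is a retract of it. The endomorphism object $\widehat K^K$ is an associative monoid in $\mathfrak S$, and it acts on the right on $Z^K$, functorially in $Z$ ([Lu3, Section 4.7.1]). By (P1), the linear dual $C^\star(-;\Bbbk)^\vee$ is a lax monoidal functor. Therefore
$$R=C^\star(\widehat K^K;\Bbbk)^\vee\qquad\text{and}\qquad W(Z)=C^\star(Z^K;\Bbbk)^\vee$$
are a connective associative algebra and a connective right $R$-module. By Proposition 4.2, the functor $W$ preserves finite colimits.

The group $H_0W(Z)$ is the space of $\Bbbk$-valued measures on the profinite set $\pi_0(Z^K)$, and $H_0R$ is the convolution algebra of $[\widehat K,\widehat K]$. By continuity, the formula $u\cdot\mu=\int\varphi^\star u\,d\mu(\varphi)$ makes $N(\widehat K)$ a right $H_0R$-module. We view it as an $R$-module in degree $0$ and set
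$$\Phi_N(Z)=R\operatorname{Hom}_R(W(Z),N(\widehat K)).$$
This functor sends finite colimits to limits, and its cohomology lies in non-negative degrees.

For $B\in\mathcal K$, the same integral defines a natural map
$$N(B)\to\operatorname{Hom}_{H_0R}(H_0W(B),N(\widehat K))=H^0\Phi_N(B).$$
If $B=\widehat K$, then $W(B)=R$, so this map is bijective and the higher cohomology of $\Phi_N(B)$ vanishes. Both properties pass to the retracts of $\widehat K$, in particular to the point and to the completed local types.

By (G3) and (P1), the functor $U\mapsto\widehat{\mathscr G_{\overline p}U}$ sends Mayer–Vietoris squares to pushouts in $\mathfrak S$. So the presheaf $U\mapsto\Phi_N(\widehat{\mathscr G_{\overline p}U})$ satisfies Mayer–Vietoris and vanishes on $\emptyset$. Its values on conical charts show that its sheafification is $\mathcal N_X$, in degree $0$. As $X$ is compact, Lemma 1.3 gives the isomorphism. A map as in (G1) induces a morphism between these presheaves, whence the naturality. ∎

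## 5. Proof of Theorem B

> We apply Theorem 4.4 to functors which isolate one local type at a time.

Let $A\in\mathcal K$, and let $V$ be a *smooth* right representation of $\operatorname{Aut}(A)$, that is, one whose vectors have open stabilizers. Let $N_{A,V}(B)$ be the space of locally constant functions $u\colon[A,B]\to V$ which vanish on the maps without left inverse and satisfy $u(\varphi\circ\alpha)=u(\varphi)\cdot\alpha$ for $\alpha\in\operatorname{Aut}(A)$. For $h\colon B\to B'$, set $(h^\star u)(\varphi)=u(h\circ\varphi)$.

**Lemma 5.1.** *The functor $N_{A,V}$ is continuous and has the following properties.*

i) *$N_{A,V}(B)=0$ unless $A$ is a retract of $B$.*

ii) *$N_{A,V}(A)=V$.*

iii) *If $h\colon B\to A$ has no section, then $h^\star=0$.*

*Proof.* If $h\circ\varphi$ has a left inverse, so does $\varphi$. Thus $N_{A,V}$ is a functor. It is continuous because $(h,\varphi)\mapsto u(h\circ\varphi)$ is locally constant on a product of compact spaces. Property i) is clear. An element of $N_{A,V}(A)$ is an equivariant function on the open and closed subset $\operatorname{Aut}(A)$, extended by zero. This gives ii) and iii). ∎

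*Proof of Theorem B.* Fix $\ell$, and call $\widehat F_S$ the *type* of the stratum $S$. By visibility, no completed specialization map has a section. A smooth representation $V$ of $\operatorname{Aut}(A)$ defines by monodromy a local system on each stratum of type $A$. We prove the following statement by decreasing induction for the retract order, on the finite set of types occurring in $X$ or $Y$.

*Claim. The map $f$ induces a bijection $S\mapsto S'$ between the strata of type $A$ of $X$ and of $Y$. For each of them, $S$ is closed in $f^{-1}(S')$, the map $\widehat F_S\to\widehat F_{S'}$ is an equivalence, and $H_c^\star(S';V)\to H^\star_c(S;V)$ is bijective for every smooth $V$.*

Call a stratum *large* if $A$ is a proper retract of its type. The Claim is known for the large strata. Let $N=N_{A,V}$. By Lemma 5.1 iii), a germ of $\mathcal N_X$ at a point of a stratum of type $A$ is supported in that stratum. So there is an exact sequence
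$$0\to\mathcal P_X\to\mathcal N_X\to\mathcal Q_X\to0.$$
Here $\mathcal P_X$ is the direct sum, over the strata of type $A$, of the local systems $V$ extended by zero. The quotient $\mathcal Q_X$ vanishes outside the large strata. We have a similar sequence on $Y$. Since $f$ sends large strata to large strata, the map $f^\star\mathcal N_Y\to\mathcal N_X$ sends $f^\star\mathcal P_Y$ to $\mathcal P_X$.

By Theorem 4.4, the map $H^\star(Y;\mathcal N_Y)\to H^\star(X;\mathcal N_X)$ is bijective. To prove the same for $\mathcal Q$, filter $Y$ by its skeleta and $X$ by their preimages. We are reduced to the maps
$$H^\star_c(T';\mathcal Q_Y)\to H^\star_c(f^{-1}(T');\mathcal Q_X).$$
If the stratum $T'$ is not large, both sides vanish. If it is large, of type $B$, this is the isomorphism of the Claim for $B$ and the smooth representation $N(B)$. The five lemma now gives an isomorphism
$$\bigoplus_{S'\subset Y\text{ of type }A}H^\star_c(S';V)\xrightarrow{\ \cong\ }\bigoplus_{S\subset X\text{ of type }A}H_c^\star(S;V).\tag{7}$$
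By Lemma 5.1 iii), its component $(S',S)$ is zero unless $f(S)\subset S'$ and $\widehat F_S\to\widehat F_{S'}$ is an equivalence. For $V=\Bbbk$, all the summands are non-zero, as the strata are orientable. Hence each $S$ of type $A$ is sent to a stratum $S'$ of type $A$, with an equivalence on types, and each $S'$ of type $A$ is reached.

Such an $S$ is closed in $f^{-1}(S')$. Indeed, suppose $S_0\prec S$ and $f(S_0)\subset S'$. The composite $\widehat F_S\to\widehat F_{S_0}\to\widehat F_{S'}$ is an equivalence, so $A$ is a retract of $\widehat F_{S_0}$. The stratum $S_0$ is not large, since $S'$ is not. So $S_0$ has type $A$ and $\widehat F_S\to\widehat F_{S_0}$ is invertible, contrary to visibility.

Let $S_1,\dots,S_r$ be the strata of type $A$ over a given $S'$. The maps $S_i\to S'$ are proper, and (7) shows that they induce $H^\star_c(S';V)\cong\bigoplus_iH_c^\star(S_i;V)$. Take $V=\Bbbk$ and look at the top degree. One of the strata, say $S_1$, has the dimension of $S'$ and maps to it with non-zero degree. By Poincaré duality, $H^\star_c(S';\Bbbk)\to H^\star_c(S_1;\Bbbk)$ is injective. This forces $r=1$, and the Claim is proved.

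Thus $f$ is bijective on strata and preserves their dimensions. It maps each stratum onto the corresponding one, and it is a closed map, so it induces an isomorphism of posets. By Poincaré duality, it is a mod $\ell$ homology isomorphism on each stratum, as it is on each local type. This holds for every $\ell$. Strata and local types are of finite type, and local types are simply connected, so the theorem follows. ∎

**Corollary 5.2.** *Let $X$ and $Y$ be pseudomanifolds of depth one with simply connected strata and links, no link being a rational homology sphere. A stratified map $f\colon X\to Y$ which induces an isomorphism on $\pi_\star^{\overline 0}$ is a stratified homotopy equivalence.*

*Proof.* A link $L$ of dimension $m$ gives the local type $P_{m-1}L$, which is rationally non-trivial. So Theorem B applies, and $f$ is a weak equivalence on the strata. A link map induces an equivalence on $P_{m-1}$, hence a mod $\ell$ cohomology isomorphism in degrees $<m$. By Poincaré duality, the top class of $L$ is a product of classes of degrees $<m$, so the link map is also an isomorphism in degree $m$. As $\ell$ is arbitrary, it is a homotopy equivalence. We conclude with Theorem 1.4. ∎

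## 6. Proofs of Theorems C and D

> Only the homotopy type of the Gajer space is now given. We use the fact that the constructions of Section 4 are functorial for all maps in $\mathfrak S$.

The proof of (a) follows the idea of Neisendorfer's localization theorem ([Ne]).

*Proof of Theorem C.* **(a)** Let $K$ be the product of the local types of $X$ and $Y$. Call $Z\in\mathfrak S$ *null* if $Z\to Z^K$ is an equivalence. By Proposition 4.2, the objects $\widehat X$ and $\widehat Y$ are null.

If $Z$ is null and $U$ is a conical chart, the map $\operatorname{Map}(\widehat U,Z)\to\operatorname{Map}(\widehat{\mathscr G_{\overline p}U},Z)$ is an equivalence, since $\mathscr G_{\overline p}U$ is a retract of $K$. With a star cover, the same follows for $U=X$. Thus $\widehat{\mathscr G_{\overline p}X}\to\widehat X$ is the universal map to a null object, and this map is determined by its source.

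**(b)** Let $N(B)\subset N_{A,\Bbbk}(B)$ be spanned by the elements $h^\star1$, where $1$ generates $N_{A,\Bbbk}(A)$ and $h\in[B,A]$. This defines a continuous subfunctor. Its values are finite-dimensional, because $[B,A]$ is compact. Let $X_B$ be the union of the strata of type $B$. By Theorem 4.4, the integer
$$\chi(X;\mathcal N_X)=\sum_B\chi_c(X_B)\dim N(B)$$
is the same for $X$ and $Y$. We have $N(A)=\Bbbk$, and $N(B)=0$ unless $A$ is a retract of $B$. A decreasing induction for the retract order gives $\chi_c(X_A)=\chi_c(Y_A)$.

**(c)** By (a), the spaces $X$ and $Y$ have the same dimension, $n=m+1$. Write $E=E_X$ and $\partial E=\bigsqcup L_i$, and let $F_i=P_{D\overline p(n)}L_i$. The other singular points have $\Bbbk$-acyclic local types. Hence $\mathscr G_{\overline p}X$ has the same completion as the pushout $G$ of
$$E\longleftarrow\bigsqcup L_i\longrightarrow\bigsqcup F_i.$$
The spaces $E$ and $G$ are simply connected and of finite type. We use primes for the corresponding objects of $Y$.

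For $A\in\mathcal K$, Proposition 4.2 shows that $\widehat G^A$ is the pushout of $\widehat E\leftarrow\bigsqcup\widehat L_i\to\bigsqcup\widehat F_i^A$. By (P2), we get a wedge of pointed sets,
$$[A,\widehat G]=\bigvee_i[A,\widehat F_i].\tag{8}$$
In other words, a map $A\to\widehat G$ which is not null-homotopic factors through exactly one $\widehat F_i$, uniquely up to homotopy.

Let $\psi\colon\widehat G\to\widehat G'$ be the given equivalence. If $\widehat F_i$ is not contractible, its inclusion in $\widehat G$ is not null-homotopic, by (8). Its composite with $\psi$ thus factors through one $\widehat F'_{i'}$. Apply the same argument to $\psi^{-1}$ and use the uniqueness. After renumbering, the non-contractible $\widehat F_i$ and $\widehat F'_i$ correspond to each other by equivalences
$$\psi_i\colon\widehat F_i\to\widehat F_i',$$
compatible with $\psi$ up to homotopy.

Let $\overline q\ge\overline p$ and $r=D\overline q(n)$. The completion of $\mathscr G_{\overline q}X$ is the pushout of $\widehat G\leftarrow\bigsqcup\widehat F_i\to\bigsqcup\widehat{P_rF_i}$, in which the contractible $\widehat F_i$ may be omitted. So $\widehat{\mathscr G_{\overline q}X}\simeq\widehat{\mathscr G_{\overline q}Y}$, and $\pi_\star^{\overline q}(X)\otimes\mathbb Z_\ell\cong\pi_\star^{\overline q}(Y)\otimes\mathbb Z_\ell$. By (a), this equivalence lies over an equivalence $\widehat X\simeq\widehat Y$.

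The classical formula for isolated singularities ([GM], [Fr]) and (G4) give
$$H_i^{\overline q}(X)=\begin{cases}H_i(\mathscr G_{\overline q}X)&\text{if }i\le r,\\ \operatorname{Im}\big(H_i(\mathscr G_{\overline q}X)\to H_i(X)\big)&\text{if }i=r+1,\\ H_i(X)&\text{if }i>r+1.\end{cases}$$
Hence $H_\star^{\overline q}(X)\otimes\mathbb Z_\ell\cong H_\star^{\overline q}(Y)\otimes\mathbb Z_\ell$. All the groups concerned are finitely generated abelian groups and $\ell$ is arbitrary, so (c) follows.

**(d)** If $\partial E$ is empty, so is $\partial E'$, and we use (a). Otherwise, $F_i=P_{m-1}L_i$ and no $\widehat F_i$ is contractible. By (P2), we can represent $\psi$ and the $\psi_i$ by compatible maps $G\to G'_\ell$ and $F_i\to(F'_i)_\ell$. We choose a strictly commutative model in which $(L_i')_\ell\to(F'_i)_\ell$ and $E'_\ell\to G'_\ell$ are fibrations. Their fibres are $(m-1)$-connected. Denote their $m$th homotopy groups by $\Lambda_i$ and $\Lambda$. The Hurewicz theorem and excision give
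$$\Lambda=H_{m+1}(G',E')\otimes\mathbb Z_\ell=\bigoplus_iH_{m+1}(F'_i,L'_i)\otimes\mathbb Z_\ell=\bigoplus_i\Lambda_i.$$

As $\dim L_i=m$, the map $L_i\to(F'_i)_\ell$ lifts to $\alpha_i\colon L_i\to(L'_i)_\ell$. We want to extend the $\alpha_i$ to a lift $\beta\colon E\to E'_\ell$ of $E\to G'_\ell$. The only obstruction lies in $H^{m+1}(E,\partial E;\Lambda)=\Lambda$. Modifying $\alpha_i$ on a top cell by $\gamma_i\in\Lambda_i$ changes it by $\pm\gamma_i$, since the coboundary $H^m(L_i;\Lambda)\to H^{m+1}(E,\partial E;\Lambda)$ is an isomorphism. We can therefore cancel the obstruction, and $\beta$ exists.

Each $\alpha_i$ lifts the equivalence $\psi_i$, so it is a mod $\ell$ cohomology isomorphism in degrees $<m$. It is one in degree $m$ too, because $L_i$ is not a mod $\ell$ homology sphere and its top class is decomposable. By excision, the map $(E,\partial E)\to(G,\bigsqcup F_i)$ is a homology isomorphism, and likewise for $Y$. So $\beta$ is an isomorphism on relative mod $\ell$ homology. By the five lemma, it is a mod $\ell$ equivalence. ∎

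*Proof of Theorem D.* Fix $\ell$, and let $Z$ be the closure of the union of the singular strata whose link is not a $\Bbbk$-homology sphere. Then $X\setminus Z$ is a $\Bbbk$-homology manifold.

The local types on $X\setminus Z$ are $\Bbbk$-acyclic. Indeed, consider a stratum of codimension $c$ outside $Z$, with link $L$. By induction on $c$ and (1), the simply connected space $\mathscr G_{\overline 0}L$ has the mod $\ell$ homology of $S^{c-1}$. So $P_{c-2}\mathscr G_{\overline 0}L$ is $\Bbbk$-acyclic.

If $X$ is a topological manifold, then $Z$ is empty for every $\ell$, and all local types are contractible. The map $\mathscr G_{\overline 0}X\to\operatorname{Sing}X$ is an isomorphism on $\pi_1$ by (G4) and strong normality. By (2), it is an equivalence.

Conversely, suppose that $\mathscr G_{\overline 0}X$ has the homotopy type of a finite complex and that $Z\ne\emptyset$. Set $n=\dim X$, $d=\dim Z$ and $m=n-d-1$. Let $N=H^m(-;\Bbbk)$. Since $N(\ast)=0$, the functor $\Phi_N$ vanishes on completed finite complexes. Theorem 4.4 gives $H^\star(X;\mathcal N_X)=0$. Note that $\mathcal N_X=\mathcal H^m(\mathcal A_{\overline 0})$ is supported on $Z$.

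Let $\iota$ be the inclusion of $X\setminus Z$. On this open set, both $\mathcal A_{\overline 0}$ and $\omega_X[-n]$ are the constant sheaf. Restriction and a connecting morphism give
$$\mathcal A_{\overline 0}\to R\iota_\star\Bbbk\to\omega_Z[1-n],\qquad\text{hence}\qquad\mathcal N_X\to R^m\iota_\star\Bbbk\to\mathcal H^{-d}(\omega_Z).$$
Consider these maps on a stratum $T\subset Z$ of dimension $d$. Its link $M$ is an oriented $\Bbbk$-homology manifold of dimension $m$ which is not a $\Bbbk$-homology sphere. The top class of $M$ is a product of classes of degrees $<m$, which come from $F_T$. So the first map is onto along $T$. The second is onto as well, since the stalks of $\omega_X[-n]$ on $T$ lie in degrees $\le m-1$.

We obtain a non-zero morphism $\mathcal N_X[d]\to\omega_Z$. By Verdier duality, $H^d(X;\mathcal N_X)\neq0$, a contradiction.

So $Z$ is empty for every $\ell$, and $X$ is a polyhedral integral homology manifold. The polyhedral link of a singular point is an iterated suspension of a link of $X$, hence is simply connected. A polyhedral homology manifold of dimension $\ge5$ with simply connected vertex links is a topological manifold ([Ed]). In dimension $\le4$, these polyhedral links are simply connected closed manifolds of dimension $\le3$, hence spheres by the Poincaré conjecture. ∎

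## 7. Examples and counterexamples

> We give algebraic varieties of any depth to which the theorems apply, compare our conditions with coarsenings, and test the hypotheses.

**Example 7.1.** Let $V\subset\mathbb CP^4$ be a singular hypersurface with only ordinary double points. Its links are $M=S^2\times S^3$, and its regular part is simply connected. The product $V^r$ has depth $r$. It is admissible, since each $L_T$ has the homotopy type of a power of $M$ and has dimension at least $5$.

Let $S$ be a stratum on which $s$ coordinates are singular, so that $\operatorname{codim}S=6s$. If $D\overline p\ge2$ on all singular strata, (G4) gives $\pi_2(F_S)=\mathbb Z^s$. All singular strata are then $\overline p$-visible.

They are also essential. Choose $\overline q$ with $D\overline q(6s-1)=D\overline q(6s)=4s-2$ for all $s$, and suppose by induction that the local type is $K(\mathbb Z^t,2)$ in codimension $6t<6s$. Cover the complement of the apex in $(\mathring{\mathtt c}M)^s$ by the $s$ open sets where one coordinate is regular. This expresses $\mathscr G_{\overline q}L$ as the colimit of the spaces $K(\mathbb Z,2)^I\times M^{s-|I|}$, for $I\subsetneq\{1,\dots,s\}$. The fibre of $\mathscr G_{\overline q}L\to K(\mathbb Z^s,2)$ is therefore the join of $s$ copies of $S^3\times S^3$. It is $(4s-2)$-connected, with $\pi_{4s-1}=\mathbb Z^{2^s}$. Hence $F_S\simeq K(\mathbb Z^s,2)$ and $\Gamma^{\overline q}(S)=\mathbb Z^{2^s}$.

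**Remark 7.2.** Suppose that a coarsening with unchanged regular part absorbs $S$ into a stratum of larger dimension; in the terminology of [ST], $S$ is a fountain stratum. The invariance theorem of [ST], applied to small open sets, gives a stratum $T\succ S$ with $F_T\simeq F_S$ for every GM-perversity. So $S$ is not visible for these perversities. It is not essential either, because $\Gamma^{\overline q}(S)$ is a homotopy group of the $\overline q''$-local type in a degree greater than $D\overline q''(T)$. Both conditions are thus homotopical forms of the minimality of the stratification.

**Example 7.3** (Strong normality). Let $X$ be the suspension of the torus $T^2$. By (G2), we have $\mathscr G_{\overline 0}X\simeq T^2$, so the conclusions of Theorems C(a) and D fail. The map which folds one cone onto the other is an isomorphism on $\pi^{\overline 0}_\star$ and identifies the two singular points. So the conclusion of Theorem B fails too.

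**Example 7.4** (Essential and visible strata). For $n\ge7$, let $X$ be the sphere $S^n$ with singular stratum $S^2\times S^2\subset\mathbb R^5$. Let $Y=(S^4\times D^{n-4})\cup(D^5\times S^{n-5})$ be the same sphere with singular stratum $S^4$. A map $S^2\times S^2\to S^4$ of degree one extends to the tubular neighborhoods. It extends to their complements by the Pontryagin–Thom construction, since $S^2\times S^2$ bounds a framed submanifold of $S^n$.

We get a stratum-preserving map of degree one between admissible pseudomanifolds with contractible local types. It is an isomorphism on $\pi^{\overline q}_\star$ for all GM-perversities, but it is not a homology isomorphism on the singular stratum.

**Example 7.5** (Simple connectivity of the singular strata). Let $P$ be a non-simply connected homology $d$-sphere which bounds a compact contractible PL manifold $W$. With $M=S^2\times S^2$ and its closed cone $\mathtt cM$, set
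$$X=(P\times\mathtt cM)\cup(W\times M),\qquad Y=(S^d\times\mathtt cM)\cup(D^{d+1}\times M).$$
A map $(W,P)\to(D^{d+1},S^d)$ of degree one induces a stratum-preserving map $X\to Y$, and the singular strata are essential. By (G1) and (G3), this map induces homology isomorphisms between the Gajer spaces, which are simply connected. It is thus an isomorphism on all intersection homotopy groups, although $P\not\simeq S^d$.
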